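\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ninfty}{\mathbb{N}_\infty}
\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\DMP}{\mathsf{MP}^{\vee}}
\newcommand{\dneg}{\neg\neg}
\newcommand{\mind}{\bigcirc_{\mathsf{LPO}}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gl}{\mathbf{Gl}}

\title{How much omniscience does it take to generalize\\
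the Myhill isomorphism theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pradic proved from Markov's principle that the Myhill isomorphism theorem
carries over to the conatural numbers $\Ninfty$, as long as only
$\dneg$-stable subsets have to be preserved. We determine what is needed with
and without this restriction. The restricted theorem is equivalent to the
disjunctive Markov principle, a strictly weaker hypothesis. The unrestricted
theorem, in its strong form, is equivalent to weak K\"onig's lemma. Given
countable choice, its plain and strong forms are both equivalent to $\LLPO$,
so they are compatible with continuity.

We also calibrate the theorem for $2\times\Ninfty$, $\Ninfty^2$,
$\bN+\Ninfty$, $\bN\times\Ninfty$, $\Cantor$ and $\Baire$. Lastly, we answer a
question of Pradic by showing that the Myhill property does not imply the
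strong Myhill property.
\end{abstract}

Myhill's isomorphism theorem~\cite{Myh55} merges two injective reductions
between subsets of $\bN$ into one bijective reduction. It has a constructive
proof, valid for all discrete enumerable sets~\cite{FJS23}, whereas the
Cantor-Bernstein theorem implies excluded middle~\cite{PB19}. Which other sets
can play the role of $\bN$? The first notion below is due to Bauer, and the
others are due to Pradic~\cite{Pra25}.

\begin{definition}\label{def:myhill}
Given injections $f,g:X\to X$, call a pair of subsets $(A,B)$ \emph{invariant}
if $A=f^{-1}(B)$ and $B=g^{-1}(A)$, and write $x\sim y$ if
$(x,y)\in\bigcup_{m\in\bZ}f\circ(g\circ f)^m$. The set $X$ has
\begin{itemize}
\item the \emph{Myhill property} if, for all such $f,g$ and each invariant
$(A,B)$, some bijection $h:X\to X$ satisfies $h(A)=B$;
\item the \emph{strong Myhill property} if, for all such $f,g$, some bijection
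$h:X\to X$ satisfies $x\sim h(x)$ for every $x$.
\end{itemize}
The \emph{$\dneg$ Myhill property} concerns only $\dneg$-stable $A$ and $B$.
The \emph{$\dneg$ strong} and \emph{$\mind$ strong Myhill properties} ask only
for $\dneg(x\sim h(x))$ and $\mind(x\sim h(x))$ respectively, where $\mind p$
stands for
$\exists w\in\Ninfty.\,((w\in\bN\vee w=\infty)\Rightarrow p)$.
\end{definition}

Among these five properties we have the implications
\[
\text{strong}\Rightarrow\text{Myhill}\Rightarrow\dneg\text{ Myhill},\qquad
\text{strong}\Rightarrow\mind\text{ strong}\Rightarrow\dneg\text{ strong}
\Rightarrow\dneg\text{ Myhill}.
\]
Bauer asked whether the set $\Ninfty$ of conatural numbers has the Myhill
property. The best answer we know of is in~\cite{Pra25}. There it is shown that
Markov's principle $\MP$ gives $\Ninfty$ the $\mind$ strong Myhill property,
that the Myhill property fails in Kleene-Vesley realizability, and that the
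strong one is equivalent to $\LPO$ in the presence of $\MP$ and
$\Ninfty$-choice. Our two main results replace these statements with
equivalences that have no side conditions. The principles involved are recalled
in Section~\ref{sec:conat}.

\begin{theorem}\label{thm:dmp}
For $\Ninfty$, the $\mind$ strong, the $\dneg$ strong and the $\dneg$ Myhill
properties are each equivalent to the disjunctive Markov principle $\DMP$.
\end{theorem}

\begin{theorem}\label{thm:wkl}
$\Ninfty$ has the strong Myhill property if and only if weak K\"onig's lemma
$\WKL$ holds. If $\Ninfty$ has the Myhill property, then $\LLPO$ holds. Hence,
under countable choice, both properties are equivalent to $\LLPO$.
\end{theorem}

Section~\ref{sec:negative} proves the lower bounds and
Section~\ref{sec:positive} the upper bounds. In Section~\ref{sec:others} we
calibrate the remaining examples of~\cite{Pra25}. For $\Cantor$ and $\Baire$,
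whose strength was asked for there, the answer is strictly above $\LPO$. We also
show that closure of the Myhill property under sums, or under products, implies
excluded middle outright; \cite{Pra25} obtains this from $\LPO$, or from $\MP$
for the $\dneg$ variant. Section~\ref{sec:counter} settles the question left
open in~\cite[\S1.2]{Pra25}.

\begin{theorem}\label{thm:counter}
Intuitionistic Zermelo-Fraenkel set theory does not prove that every set with
the Myhill property has the strong Myhill property, or even the $\dneg$ strong
one.
\end{theorem}

The role of $\WKL$ has a precedent in classical reverse mathematics. Banach's
form of the Cantor-Bernstein theorem asks for $h\subseteq f\cup g^{-1}$, and its
bounded version on $\bN$ is equivalent to $\WKL$ by work of Hirst
(see~\cite{HM23}). Myhill's theorem on $\bN$ escapes this cost because it allows
paths of unbounded length. We show that on $\Ninfty$ this freedom is of no help.

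\subparagraph*{Foundations and terminology}
As in~\cite{Pra25}, our arguments take place in intuitionistic Zermelo set
theory with bounded comprehension, and can be read in any topos with a natural
numbers object. Only unique choice is used unless we say otherwise.
\emph{Stable} means $\dneg$-stable. A point $x\in X$ is \emph{isolated} if
$x=y\vee x\neq y$ for all $y\in X$, and $X$ is \emph{discrete} if all its points
are isolated. A preimage of an isolated point under an injection is isolated. We
call $X$ \emph{searchable} if each of its decidable subsets is inhabited or
empty, and \emph{uniquely searchable} if this holds for the decidable subsets
with at most one element. Searchability passes to finite sums, finite products
and surjective images. Congruences $\equiv$ are modulo $2$.

\section{Background}

\subsection{The conatural numbers}\label{sec:conat}

The elements of $\Ninfty$ are the binary sequences with at most one $1$. We
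identify $k\in\bN$ with $0^k10^\omega$, call such points \emph{finite}, and put
$\infty=0^\omega$. Comparisons with a finite point are decidable. In general,
$x=y$ and $x\le y$ are $\Pi^0_1$, hence stable. Two facts will be used
constantly.
\begin{itemize}
\item To define $y\in\Ninfty$, it suffices to give a decidable condition
``$y=k$'' that holds for at most one $k\in\bN$.
\item A point that is not finite is $\infty$, so
$\dneg(x\in\bN\vee x=\infty)$. When proving a stable statement, we may therefore
assume of finitely many points that each is finite or $\infty$. We call this
arguing \emph{by density}.
\end{itemize}

\begin{theorem}[Escard\'o~\cite{Esc13}]\label{thm:escardo}
$\Ninfty$ is searchable.
\end{theorem}

The \emph{closure} of a decidable $S\subseteq\bN$ is the stable set
$\overline S=\{x\in\Ninfty\mid\forall k\in\bN.\;x=k\Rightarrow k\in S\}$. If $S$
is finite, then $\overline S=S\cup\{\infty\}$. An injection
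$\varphi:\bN\to\bN$ with decidable image extends to $\Ninfty$: let
$\overline\varphi(x)=k$ iff $k$ is in the image and $x=\varphi^{-1}(k)$. This
map fixes $\infty$, it is injective by density, and $\overline\varphi(x)$ is
finite if and only if $x$ is.

Call $b\in2$ a \emph{parity} of $a\in\Ninfty$ if $a=k$ implies $k\equiv b$ for
every $k\in\bN$. We need the following principles (see~\cite{Die18}), in which
$a,u,v$ range over $\Ninfty$.
\begin{center}
\begin{tabular}{ll}
$\LPO$ & $a\in\bN\vee a=\infty$\\
$\WLPO$ & $a\neq\infty\vee a=\infty$\\
$\WKL$ & every decidable binary tree with nodes of all lengths has a path\\
$\LLPO$ & $a$ has a parity\\
$\MP$ & $a\neq\infty\Rightarrow a\in\bN$\\
$\DMP$ & $\inf(u,v)\neq\infty\Rightarrow(u\neq\infty\vee v\neq\infty)$
\end{tabular}
\end{center}
$\WLPO$ says that $\infty$ is isolated. It makes all $\Pi^0_1$ statements
decidable, and so makes $\Ninfty$, $\Cantor$ and $\Baire$ discrete. $\LPO$ is
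the conjunction of $\WLPO$ and $\MP$. We have
$\WLPO\Rightarrow\WKL\Rightarrow\LLPO\Rightarrow\DMP$ and
$\MP\Rightarrow\DMP$. The principle $\DMP$ is unprovable and strictly weaker
than $\MP$~\cite{HL16}. By taking a parity of $\inf(2u,2v+1)$, one sees that
$\LLPO$ makes the disjunction of two $\Pi^0_1$ statements stable. The next lemma
is standard (compare~\cite{Ish90}). It shows that $\WKL$ and $\LLPO$ agree under
countable choice.

\begin{lemma}\label{lem:seq}
$\WKL$ holds if and only if, for every sequence $(a_i)$ in $\Ninfty$, there is
$\beta\in\Cantor$ such that each $\beta_i$ is a parity of $a_i$.
\end{lemma}
\begin{proof}
For the direct implication, use the tree of strings $t$ with $t_i\equiv a_i$
whenever $i,a_i<|t|$. Conversely, fix a tree with nodes of all lengths, and let
$d(t)\in\Ninfty$ be the least length $k\ge|t|$ at which $t$ has no extension in
the tree. If $d(t)=\infty$ and $b$ is a parity of $\inf(2d(t0)+1,2d(t1))$, then
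$d(tb)=\infty$. So a choice of parities for all $t$ determines a path.
\end{proof}

Under $\DMP$ a point other than $\infty$ need not be finite, but it is isolated.
This will be enough for us.

\begin{lemma}\label{lem:isolated}
Assume $\DMP$. Then every $a\neq\infty$ is isolated in $\Ninfty$, and every
injection $f:\Ninfty\to\Ninfty$ preserves isolated points.
\end{lemma}
\begin{proof}
Given $y$, let $u=k$ iff $a=k=y$, and let $v=k$ iff $a=k\neq y$. Then
$\inf(u,v)=a\neq\infty$. By density, $u\neq\infty$ implies $y=a$ and
$v\neq\infty$ implies $y\neq a$. So $a$ is isolated.

Now let $z$ be isolated. If $z=\infty$, then $\WLPO$ holds and all points are
isolated. Otherwise $f(z)\neq f(\infty)$, so by $\DMP$ one of these two points
differs from $\infty$ and is isolated. If it is $f(\infty)$, then $\infty$ is
isolated and $\WLPO$ holds again.
\end{proof}

\subsection{The Myhill isomorphism theorem}

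Two injections $f,g:X\to X$ combine into an injection $\sigma$ of $X+X$, with
$\sigma(\inl\,x)=\inr\,f(x)$ and $\sigma(\inr\,y)=\inl\,g(y)$. Two vertices of
$X+X$ are in the same \emph{orbit} if one is the image of the other under some
$\sigma^m$. This is an equivalence relation, and $x\sim y$ says that $\inl\,x$
and $\inr\,y$ are in the same orbit. If $(A,B)$ is invariant and $x\sim y$, then
$x\in A\Leftrightarrow y\in B$. A \emph{matching} is a partial bijection
contained in $\sim$.

Myhill's argument does not need the ambient set to be enumerable, provided that
we only wish to match countably many points.

\begin{lemma}[essentially~\cite{Myh55}]\label{lem:myhill}
Let $Z\subseteq X$ be discrete and closed under $f$ and $g$, and let $(z_n)$ be
a sequence in $Z$. Some matching $I\subseteq Z^2$ has every $z_n$ in its domain
and in its range.
\end{lemma}
\begin{proof}
Let $I\subseteq Z^2$ be a finite matching and $x_0\in Z$ a point outside its
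domain. As long as $f(x_j)$ is in the range of $I$, put
$x_{j+1}=I^{-1}(f(x_j))$. The $x_j$ are distinct, because $I^{-1}\circ f$ is
injective and does not take the value $x_0$. So after at most $|I|$ steps we
reach a point $f(x_j)$ outside the range of $I$. We have not left the orbit, so
we may add $(x_0,f(x_j))$ to $I$. Points are added to the range in the same way,
using $g$. Starting from $\emptyset$, treat $z_0,z_1,\dots$ in turn and take the
union.
\end{proof}

Let $W$ be a union of orbits. An \emph{orientation} of $W$ is a map
$\chi:W\to2$ such that $\chi(\sigma v)\neq\chi(v)$ for all $v$, and every $v$
with $\chi(v)=1$ is in the image of $\sigma$. The pairs $\{v,\sigma v\}$ with
$\chi(v)=0$ then partition $W$. They form a matching contained in
$f\cup g^{-1}$. The usual proof of Cantor-Bernstein now reads as follows.

\begin{lemma}\label{lem:cb}
Assume $\WLPO$. Every discrete, uniquely searchable set $X$ has the strong
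Myhill property.
\end{lemma}
\begin{proof}
The image of $\sigma$ is decidable, so we can define the number
$\ell(v)\in\Ninfty$ of times that $\sigma^{-1}$ can be applied to $v$. It
satisfies $\ell(\sigma v)=\ell(v)+1$. If $\ell(v)=\infty$, let $\chi(v)=0$ iff
$v$ is on the left. Otherwise let $\chi(v)=0$ iff $\ell(v)$ differs from every
odd number. These tests are decidable by $\WLPO$, and by density $\chi$ is an
orientation of $X+X$.
\end{proof}

\section{Negative results: what the Myhill property implies}
\label{sec:negative}

\subsection{The disjunctive Markov principle}

Bijections preserve isolated points. So it suffices to force $h(0)$ to lie above
a given $a\neq\infty$.

\begin{proposition}\label{prop:dmp}
If $\Ninfty+Y$ has the $\dneg$ Myhill property for some set $Y$, then $\DMP$
holds.
\end{proposition}
\begin{proof}
Let $a=\inf(u,v)\neq\infty$. Let $f$ and $g$ be the identity on $Y$. On
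$\Ninfty$, put $g(x)=x+1$, $f(0)=a$ and
\[
f(x+1)=k\quad\Longleftrightarrow\quad x=k<a\ \text{ or }\ x+1=k>a .
\]
Consider the stable sets $B=\{x\in\Ninfty\mid x\ge a\}$ and
$A=\{0\}\cup\{x+1\mid x\in B\}$. If $a$ is finite, $f$ permutes
$\{0,\dots,a\}$ cyclically and fixes all other points. So $f$ is injective and
$(A,B)$ is invariant. These two statements are stable and $a\neq\infty$, so by
density they hold outright.

We obtain a bijection $h$ with $h(A)=B$, and $b=h(0)$ is an isolated point with
$b\ge a$. If $b=\infty$, then $\WLPO$ holds and we are done. Otherwise we decide
whether $\sup(u,b)=b$, that is, whether $u\le b$. If so, $u\neq\infty$. If not,
$v\neq\infty$, since $v=\infty$ would give $u=a\le b$.
\end{proof}

\subsection{Reading parities off a bijection}

We shall count the points that a bijection carries across a cut. The bijection
is not assumed continuous, so there may be infinitely many of them. We detect
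this with the technique of~\cite{Esc15}.

\begin{lemma}\label{lem:parity}
Assume $\DMP$. There is a function $\pi$ that assigns a bit to each decidable
$D\subseteq\Ninfty$ with $\infty\notin D$, such that $\pi(D)\equiv|D|$ whenever
$D$ is a finite subset of $\bN$.
\end{lemma}
\begin{proof}
The predicate $Q(x):\Leftrightarrow\exists y\in\Ninfty.\;x+y\in D$ is decidable
by Theorem~\ref{thm:escardo}, and $Q(\infty)$ is false. Let $m=k$ iff $k$ is the
least number with $\neg Q(k)$. We can decide whether $m=\infty$. This is clear
if $m=0$, so let $m=m'+1$. If $Q(m')$, then $m'\neq\infty$ and so
$m\neq\infty$. If $\neg Q(m')$, then $m$ is not finite, by minimality.

If $m=\infty$, put $\pi(D)=0$. Otherwise, for $i\in2$, let $u_i=k$ iff $m=k$ and
$|D\cap\{0,\dots,k-1\}|\equiv i$. Since $\inf(u_0,u_1)=m$, we have
$u_i\neq\infty$ for some $i$. This $i$ is unique, and we put $\pi(D)=i$. If $D$
is a finite subset of $\bN$, then $m$ is finite and
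$D\subseteq\{0,\dots,m-1\}$, so $\pi(D)\equiv|D|$.
\end{proof}

\begin{lemma}\label{lem:count}
Assume $\DMP$. Let $X=\Ninfty+Y$ and let $S,T\subseteq\bN$ be decidable. Let
$S',T'$ be sets of isolated points of $X$, disjoint from $\overline S$ and
$\overline T$ respectively. Let $h:X\to X$ be a bijection with
$h(\overline S\cup S')=\overline T\cup T'$. From these data one can define,
without making any choice, a bit $b$ such that $b\equiv|S|+|T|$ whenever $S$ and
$T$ are finite.
\end{lemma}
\begin{proof}
Since $\infty\in\overline S\cap\overline T$, we can decide whether
$h(\infty)\in T'$ and whether $h^{-1}(\infty)\in S'$. If either holds, $\infty$
is isolated and we have $\WLPO$. We then take
$b\equiv\pi(\overline S\setminus\{\infty\})+\pi(\overline T\setminus\{\infty\})$.

Otherwise, the sets $D=\overline S\cap h^{-1}(T')$ and
$E=\overline T\cap h(S')$ omit $\infty$. They are decidable in $\Ninfty$.
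Indeed, given $x$, let $x'=k$ iff $x=k\in S$. Then $x'\in\overline S$, and
$x'=x$ as soon as $x\in\overline S$ or $x'\neq\infty$. If
$h(x')\in\overline T$, it follows that $x\notin D$. If $h(x')\in T'$, then
$x'\neq\infty$ and $x=x'\in D$. The argument for $E$ is the same.

Take $b\equiv\pi(D)+\pi(E)$. If $S$ and $T$ are finite, so are $D\subseteq S$
and $E\subseteq T$. As $h$ maps $\overline S\setminus D$ onto
$\overline T\setminus E$, we get $|S|-|D|=|T|-|E|$.
\end{proof}

We apply this to a line that is broken at an unknown place, an idea taken
from~\cite[\S4.2]{Pra25}. For $a\in\Ninfty$, let
\[
R(a)=\{k\in\bZ\mid k\ge0\text{ or }-k\le a\},\qquad
\varphi_a(k)=\begin{cases}k+1&\text{if }k\in R(a),\\ k&\text{otherwise.}\end{cases}
\]
The map $\varphi_a$ is an injection of $\bZ$ with decidable image. For $e\in2$,
let $R_e(a)$ be the set of $k\in R(a)$ with $k\equiv e$. Split it into its
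negative part $R^-_e(a)$ and its non-negative part $R^+_e(a)$. Then
$\varphi_a^{-1}(R_{1-e}(a))=R_e(a)$, and
\begin{equation}\label{eq:size}
|R_0^-(a)|+|R_1^-(a)|=a\qquad\text{if $a$ is finite.}
\end{equation}

\begin{proposition}\label{prop:lower}
The Myhill property of $\Ninfty$ implies $\LLPO$, and its strong Myhill property
implies $\WKL$.
\end{proposition}
\begin{proof}
In both cases $\DMP$ holds by Proposition~\ref{prop:dmp}. Let $(a_i)$ be a
sequence in $\Ninfty$. Identify $\bN$ with $\bN\times\bZ$, and put
$\varphi(i,k)=(i,\varphi_{a_i}(k))$ and $f=g=\overline\varphi$. Let
\[
S_{i,e}=\{i\}\times R^-_e(a_i),\qquad S'_{i,e}=\{i\}\times R^+_e(a_i),\qquad
A_{i,e}=\overline{S_{i,e}}\cup S'_{i,e}.
\]
Thus $A_{i,e}$ contains the closure of its negative half, but only the finite
points of its other half.

We claim that $x\in A_{i,e}\Leftrightarrow f(x)\in A_{i,1-e}$. If $x$ is finite,
or equivalently if $f(x)$ is, this is the property of $\varphi_{a_i}$ noted
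above. That covers the cases $x\in S'_{i,e}$, $f(x)\in S'_{i,1-e}$ and
$x=(i,-1)$. The last of these is decidable, so it remains to see that
$x\in\overline{S_{i,e}}\Leftrightarrow f(x)\in\overline{S_{i,1-e}}$ when
$x\neq(i,-1)$. This holds by density. So each pair $(A_{i,0},A_{i,1})$ is
invariant.

By Lemma~\ref{lem:count} and~\eqref{eq:size}, any bijection $h$ with
$h(A_{i,0})=A_{i,1}$ determines a parity of $a_i$. The Myhill property provides
such an $h$ for $i=0$, which gives $\LLPO$. The strong Myhill property provides
one $h$ that works for all $i$. This yields a sequence of parities, and
Lemma~\ref{lem:seq} gives $\WKL$.
\end{proof}

\section{Matching positive results}\label{sec:positive}

\subsection{From matchings to bijections}

Fix injections $f,g:\Ninfty\to\Ninfty$ and let $s=\inf(f(\infty),g(\infty))$.
As in~\cite[\S3.2]{Pra25}, we use that a finite value of $s$ brings some
omniscience: $f$ or $g$ then sends $\infty$ to an isolated point, so $\infty$ is
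isolated. We build this alternative into one sequence,
\[
z_n=n\ \text{ if }n<s,\qquad z_n=\infty\ \text{ if }n=s,\qquad
z_n=n-1\ \text{ if }n>s.
\]
The $z_n$ are distinct and isolated. They include all finite points, and also
$\infty$ if $s$ is finite. It turns out to be enough to match them. Their
partners need not be finite.

\begin{lemma}\label{lem:extend}
Let $I$ be a matching between isolated points whose domain and range contain
every $z_n$. There is a bijection $h:\Ninfty\to\Ninfty$ such that, for each $x$,
some $w\in\Ninfty$ satisfies
\[
w\in\bN\Rightarrow(x,h(x))\in I\qquad\text{and}\qquad
w=\infty\Rightarrow h(x)=f(x).
\]
\end{lemma}
\begin{proof}
For $k\in\bN$, the points $I^{-1}(k)$ and $I(k)$ exist and are isolated. We may
thus define $h$ and $h'$ by
\[
h(x)=k\Leftrightarrow(x,k)\in I,\qquad h'(y)=k\Leftrightarrow(k,y)\in I.
\]
If $(x,y)\in I$, then $h(x)=k\Leftrightarrow y=k$ for all $k\in\bN$. So
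$h(x)=y$, and likewise $h'(y)=x$.

Given $x$, let $w=n$ iff $x=z_n$. If $w$ is finite, then $x$ is in the domain of
$I$, so $(x,h(x))\in I$ and $h'(h(x))=x$. If $w=\infty$, then $x=\infty$ and
$s=\infty$. In that case $\{\inl\,\infty,\inr\,\infty\}$ is a whole orbit, so
$I$ relates $\infty$ to no finite point, and
$h(\infty)=h'(\infty)=\infty=f(\infty)$. In both cases $h'(h(x))=x$, so this
equation holds by density. Symmetrically, $h\circ h'$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dmp}]
Assume $\DMP$. The isolated points of $\Ninfty$ form a discrete set, which is
closed under $f$ and $g$ by Lemma~\ref{lem:isolated}. Lemma~\ref{lem:myhill}
gives a matching to which Lemma~\ref{lem:extend} applies, and $w$ witnesses
$\mind(x\sim h(x))$. So $\Ninfty$ has the $\mind$ strong Myhill property. This
implies the $\dneg$ strong one, hence the $\dneg$ Myhill property, which implies
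$\DMP$ by Proposition~\ref{prop:dmp}.
\end{proof}

\subsection{Removing the modality}

To drop $\mind$, we must produce a path from $x$ to $h(x)$ without knowing
whether $x$ is finite. We arrange for there to be only two candidate paths, and
let $\LLPO$ pick one.

\begin{proposition}\label{prop:banach}
Assume $\WKL$. For all injections $f,g:\Ninfty\to\Ninfty$, there is a bijection
$h$ such that $h(x)=f(x)$ or $g(h(x))=x$ for every $x$.
\end{proposition}
\begin{proof}
We have $\LLPO$ and $\DMP$. Let $W$ be the union of the orbits of all
$\inl\,z_n$ and $\inr\,z_n$. Images and preimages of isolated points under
$\sigma$ are isolated, so every $v\in W$ is isolated. Hence $\sigma^{-1}(v)$ is
a decidable subset of $\Ninfty+\Ninfty$, and by Theorem~\ref{thm:escardo} it is
inhabited or empty. We can therefore follow orbits in both directions and
enumerate $W$ as $v_0,v_1,\dots$, possibly with repetitions.

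Consider the decidable tree of binary strings $t$ such that, for all $i,j<|t|$,
\[
v_i=v_j\Rightarrow t_i=t_j,\qquad \sigma v_i=v_j\Rightarrow t_i\neq t_j,\qquad
\sigma^{-1}(v_i)=\emptyset\Rightarrow t_i=0.
\]
It has a node of each length $n$. Indeed, $\sigma$ splits the finite set
$\{v_0,\dots,v_{n-1}\}$ into directed paths and cycles of even length. Colour
each of them alternately, giving $0$ to the first vertex of every path.

A path through the tree is an orientation of $W$. It yields a matching
$I\subseteq f\cup g^{-1}$ to which Lemma~\ref{lem:extend} applies. The resulting
bijection satisfies $\dneg(h(x)=f(x)\vee g(h(x))=x)$ for each $x$. Both
equations are $\Pi^0_1$, so $\LLPO$ removes the double negation.
\end{proof}

Theorem~\ref{thm:wkl} follows from Propositions~\ref{prop:lower}
and~\ref{prop:banach} and Lemma~\ref{lem:seq}.

Synthetic Stone duality, an axiomatization of light condensed sets, has
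dependent choice and proves $\MP$, $\LLPO$ and $\neg\WLPO$~\cite{CCGM24}. There
$\Ninfty$ has the strong Myhill property, although all maps are continuous. So
$\Ninfty$-choice cannot be dropped from the equivalence with $\LPO$
in~\cite[\S2.1]{Pra25}. With that axiom, which says that surjections onto
$\Ninfty$ split, we recover the equivalence and extend it to the plain property.

\begin{corollary}
Under $\Ninfty$-choice, the Myhill property and the strong Myhill property of
$\Ninfty$ are both equivalent to $\WLPO$.
\end{corollary}
\begin{proof}
It suffices to derive $\WLPO$ from $\LLPO$. Let $c:\Ninfty\to2$ choose parities
and put $i=1-c(\infty)$. Then $x=\infty$ if and only if $c(2x+i)=c(\infty)$.
\end{proof}

\section{Other sets}\label{sec:others}

\subsection{The case of $2\times\Ninfty$}

This set behaves like $\Ninfty$, except that passing to stable subsets no longer
avoids $\LLPO$. We write $\infty_i$ for its \emph{limit points} $(i,\infty)$.

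\begin{theorem}
$2\times\Ninfty$ has the strong Myhill property if and only if $\WKL$ holds. If
it has the $\dneg$ Myhill property, then $\LLPO$ holds. Under countable choice,
all five of its properties are thus equivalent to $\LLPO$.
\end{theorem}
\begin{proof}
Put $X=2\times\Ninfty$. The strong Myhill property passes to summands, by
extending $f$ and $g$ with the identity. So for $X$ it implies $\WKL$.

Assume the $\dneg$ Myhill property, which gives $\DMP$ by
Proposition~\ref{prop:dmp}, and let $a\in\Ninfty$. Embed $\bZ$ in $X$ by
$-k-1\mapsto(0,k)$ and $k\mapsto(1,k)$ for $k\in\bN$. The map $\varphi_a$ keeps
every integer other than $-1$ in its own copy of $\Ninfty$. So it extends, as in
Section~\ref{sec:conat}, to an injection $f=g$ of $X$ that fixes both limit
points. Taking closures in the respective copies, let
\[
A_e=\overline{R_e^-(a)}\cup\bigl(\overline{R_e^+(a)}\setminus\{\infty_1\}\bigr).
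\]
These sets are stable, and $(A_0,A_1)$ is invariant by density. The second part
of $A_e$ consists of isolated points by Lemma~\ref{lem:isolated}. So
Lemma~\ref{lem:count} and~\eqref{eq:size} give a parity of $a$.

Finally, assume $\WKL$ and let $f,g:X\to X$ be injections. Let $s$ be the
infimum of the second coordinates of the four points $f(\infty_i)$,
$g(\infty_i)$. If $s$ is finite, $\WLPO$ holds. Put $g'=g$ if $f(\infty_0)$ and
$g(\infty_0)$ lie in the same copy, and $g'=g\circ f\circ g$ otherwise, as
in~\cite[\S4.2]{Pra25}. If $s=\infty$, then $f$ and $g'$ restrict to mutually
inverse permutations of the limit points.

List the finite points as $(0,0),(1,0),(0,1),(1,1),\dots$, inserting $\infty_1$
at position $n$ if $s=n$. All entries are isolated. So we may define
$q:X\to\Ninfty$ by letting $q(x)=n$ iff $x$ is the $n$th entry. Distinguishing
whether $x$ and $x'$ lie in the same copy, we find by density that
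\begin{equation}\label{eq:q}
q(x)=q(x')\quad\Longleftrightarrow\quad x=x'\ \text{ or }\
\bigl(s=\infty\text{ and }\{x,x'\}=\{\infty_0,\infty_1\}\bigr).
\end{equation}
The map $q$ is onto. Given $y$, let $x_i=k$ iff $q(i,k)=y$. Then
$\dneg(q(0,x_0)=y\vee q(1,x_1)=y)$ by density, and $\LLPO$ applies.

By~\eqref{eq:q}, $f$ and $g'$ descend along $q$ to injections
$\tilde f,\tilde g$ of $\Ninfty$. Proposition~\ref{prop:banach} gives a
bijection $\tilde h\subseteq\tilde f\cup\tilde g^{-1}$. Let $h$ relate $x$ to
$y$ when
\[
q(y)=\tilde h(q(x))\quad\text{and}\quad\bigl(y=f(x)\text{ or }g'(y)=x\bigr).
\]
Then $h$ is contained in $\sim$. It is total. If
$\tilde h(q(x))=\tilde f(q(x))$, take $y=f(x)$. In the other case, pick $y$ with
$q(y)=\tilde h(q(x))$, so that $q(g'(y))=q(x)$. By~\eqref{eq:q}, either
$g'(y)=x$, or $s=\infty$ and $x,y$ are limit points, and then $f(x)$ will do.

The relation $h$ is also single-valued. By~\eqref{eq:q}, two values of $x$ are
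equal unless $s=\infty$ and both are limit points, and then both satisfy
$g'(y)=x$, so they are equal after all. By symmetry, $h$ is a bijection.
\end{proof}

\subsection{Sets for which the five properties coincide}

\begin{theorem}\label{thm:table}
Each of the five properties of Definition~\ref{def:myhill} is equivalent to
\begin{enumerate}
\item $\WLPO$, for $X=\Ninfty^2$;
\item $\LPO$, for $X=\bN+\Ninfty$ and for $X=\bN\times\Ninfty$;
\item ``$\WLPO$ holds and $X$ is uniquely searchable'', for $X=\Cantor$ and for
$X=\Baire$.
\end{enumerate}
\end{theorem}

The lower bounds rest on the following variant of an argument
in~\cite{PB19} and~\cite[\S4.3]{Pra25}.

\begin{lemma}\label{lem:absorb}
If there is an injection $e:S\to\bN$ and $S+\Ninfty+Y$ has the $\dneg$ Myhill
property, then $S$ is searchable.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the identity on $Y$ and $x\mapsto3x$ on $\Ninfty$. On $S$,
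let them take values in $\Ninfty$, with $f(t)=6e(t)+2$ and $g(t)=6e(t)+1$. Let
$B\subseteq\Ninfty$ be the closure of the even numbers, and $A=S\cup B$. This
pair is stable and invariant, so $A\cong B\cong\Ninfty$. Hence $A$ is
searchable, and so is its decidable subset $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
In each case, the stated principle gives $\WLPO$ and makes $X$ discrete and
uniquely searchable. So it gives the strong Myhill property by
Lemma~\ref{lem:cb}. Conversely, assume the $\dneg$ Myhill property.

(1) We adapt~\cite[\S4.1]{Pra25}. Let $B=\Ninfty\times\{\infty\}$ and
$A=B\cup\{(0,0)\}$. Put $g(x,y)=(x,y+1)$, $f(0,0)=(0,\infty)$, and
$f(x,y)=(x+1,y)$ elsewhere. The pair is stable and invariant, and $h(0,0)$ is an
isolated point of the form $(x,\infty)$. So $\infty$ is isolated.

(2) Both sets have $\bN+\Ninfty$ as a summand. By Lemma~\ref{lem:absorb}, $\bN$
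is searchable, which is $\LPO$.

(3) We have $X\cong2\times X\cong X\times X$, so we may work in
$2\times X\times X$. Let $U$ be the set of triples $(0,p,r)$, let $B$ be the set
of triples $(i,p,0^\omega)$, and let $A=U\cup B$. Writing $\langle-,-\rangle$
for injective pairings into $X$, put
\[
f(0,p,r)=(0,\langle p,r\rangle,0^\omega),\quad f(1,p,r)=(1,p,r),\quad
g(i,p,r)=(1,\langle i,p\rangle,r).
\]
The pair $(A,B)$ is stable and invariant. Then $h(U)$ is a decidable set
contained in $B$, and it has some element $(i,p,0^\omega)$. For
$x\in\Ninfty\subseteq X$, we have $x=\infty$ iff $(i,p,x)\in h(U)$. So $\WLPO$
holds.

It follows that $\Ninfty$ is a decidable subset of $X$. Since $X\cong X+X$, the
set $S+\Ninfty$ is a summand of $X$ for each decidable $S\subseteq X$. If $S$
has at most one element, Lemma~\ref{lem:absorb} applies.
\end{proof}

\begin{corollary}
$\LPO$ does not imply that $\Cantor$ or $\Baire$ has the $\dneg$ Myhill
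property.
\end{corollary}
\begin{proof}
The realizability topos over infinite time Turing machines has an injection
$e:\Baire\to\bN$~\cite{Bau15}. It therefore validates $\WLPO$. Like every
realizability topos it validates $\MP$, and so $\LPO$. If $X=\Cantor$ or
$X=\Baire$ were uniquely searchable, then $e(X)$ would be decidable and $X$
would be enumerable. This contradicts the diagonal argument.
\end{proof}

\subsection{Sums and products}

\begin{proposition}
Suppose that $X+Y$ has the $\dneg$ Myhill property whenever $X$ and $Y$ have the
strong Myhill property. Then excluded middle holds. The same is true with
$X\times Y$ in place of $X+Y$.
\end{proposition}
\begin{proof}
Given a proposition $p$, let $T$ be the quotient of $2$ in which $0=1$ iff $p$.
Call the sets $\{n\}\times T$ \emph{columns}. Suppose that some set
$\{*\}+(\bN\times T)+Z$ has the $\dneg$ Myhill property. Let $f$ and $g$ fix $Z$
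and send $(n,t)$ to $(n+2,t)$, with $f(*)=(0,0)$ and $g(*)=(1,0)$. Let $B$ be
the union of the even columns and $A=B\cup\{*\}$. This pair is stable and
invariant. So $h(*)$ is an isolated point in a column, which decides $p$.

For products, use $(1+T)\times\bN$. The set $1+T$ is a quotient of $3$, so by
the pigeonhole principle its self-injections are bijective, and it has the
strong Myhill property.

For sums, use $1+(\bN\times T)$. We must show that $\bN\times T$ has the strong
Myhill property. We can decide whether an injection sends $(n,0)$ and $(n,1)$ to
the same column. If it does, it maps the $n$th column bijectively onto that
column. If it does not, $p$ is false. Run the construction of
Lemma~\ref{lem:myhill} on whole columns, composing these bijections along the
paths that it follows. Should it meet a column that is split, then
$\bN\times T$ is discrete and the matching built so far is finite, and we
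continue the construction on points. Either way, stage $n$ puts the $n$th column
in the domain and the range.
\end{proof}

\section{The Myhill property does not imply the strong one}\label{sec:counter}

In this section we reason classically about toposes. We first build an object
that is isomorphic to $\bN$ internally, but has few global automorphisms. There
will be enough of them to respect any one invariant pair, but too few to respect
all orbits at once. Passing to the Freyd cover then makes this difference
visible in the internal logic.

Both steps use Artin gluing~\cite{SGA4,Wra74}. Let $\mathcal C$ be a
Grothendieck topos and $F:\mathcal C\to\Set$ an accessible functor that
preserves finite limits. The triples $(S,C,S\to F(C))$ form a Grothendieck topos
$\Gl(F)$. Finite limits and all colimits are computed componentwise, and so
monomorphisms, epimorphisms and isomorphisms are detected componentwise. The
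projection $\Gl(F)\to\mathcal C$ is logical.

\subsection{Almost translations}

Let $\Gamma=\bZ^2$. Call $E\subseteq\Gamma$ \emph{small} if it meets all but
finitely many rows $\bZ\times\{j\}$ in a finite set. The small sets form a
proper ideal that is invariant under translations. Every infinite set has an
infinite small subset: either it meets some row in an infinite set, or it is
itself small. An \emph{almost translation} is a map $\Gamma\to\Gamma$ that
agrees with a translation outside a small set.

\begin{lemma}\label{lem:almost}
\leavevmode
\begin{enumerate}
\item If $(A,B)$ is invariant for injections $f,g:\Gamma\to\Gamma$, then some
bijection $h$ with $h(A)=B$ agrees with $f$ outside a small set.
\item There is an injective almost translation $\varphi$ such that, for
$f=g=\varphi$, no bijective almost translation $h$ satisfies $x\sim h(x)$ for
all $x$.
\end{enumerate}
\end{lemma}
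\begin{proof}
(1) If $A$ is finite, then $f$ already maps $A$ onto $B$, because $g$ injects
$B$ into $A$. Otherwise choose an infinite small $H\subseteq A$. Use $f$ on
$A\setminus H$, and on $H$ use any bijection onto the countably infinite set
$B\setminus f(A\setminus H)$. Treat the complements of $A$ and $B$ in the same
way.

(2) The set $K=\{(k,j)\mid j=0\text{ or }k=-1\}$ is small. Let $\varphi$ inject
$K$ into the row $j=0$, and put $\varphi(k,j)=(k+1,j)$ outside $K$. For
$j\neq0$, the ray $L_j=\bN\times\{j\}$ satisfies $\varphi^{-1}(L_j)=L_j$. So a
bijection $h$ contained in $\sim$ permutes $L_j$ and moves each of its points by
an odd amount. If $h$ is an almost translation, then on some $L_j$ it is
eventually $k\mapsto k+c$, with $c$ odd. But by counting, a permutation of $\bN$
can be eventually $k\mapsto k+c$ only for $c=0$.
\end{proof}

\subsection{The model}

Let $F:\Set\to\Set$ send $S$ to the set of germs of maps into $S$, that is, to
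the colimit of the sets $S^{\Gamma\setminus E}$ over small $E$. This is a
filtered colimit of representable functors, so it is accessible and preserves
finite limits. In $\cE=\Gl(F)$, consider the object
\[
X=(\Gamma,\Gamma,\;u\mapsto[\gamma\mapsto\gamma+u]).
\]

\begin{lemma}\label{lem:X}
\leavevmode
\begin{enumerate}
\item ``$X$ has the Myhill property'' is valid in $\cE$.
\item The morphisms $X\to X$ are the pairs $(f_0,f_1)$ in which $f_0$ is a
translation and $f_1$ agrees with $f_0$ outside a small set.
\item For monomorphisms $f,g:X\to X$ and subobjects with $A=f^{-1}(B)$ and
$B=g^{-1}(A)$, some automorphism $h$ of $X$ satisfies $h(A)=B$.
\item $X$ is a subobject of $\mathcal P(\bN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The constant object
$\Delta\Gamma=(\Gamma,\Gamma,u\mapsto[\gamma\mapsto u])$ is isomorphic to $\bN$,
and it acts on $X$ by addition. The map $\Delta\Gamma\times X\to X\times X$
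given by $(u,x)\mapsto(u+x,x)$ is componentwise bijective, and $X\to1$ is
componentwise onto. Internally, then, $X$ has an element, and each element gives
a bijection $\Delta\Gamma\cong X$. Myhill's theorem applies.

(2) A pair $(f_0,f_1)$ is a morphism iff, for each $u$, we have
$f_1(\gamma+u)=\gamma+f_0(u)$ for all $\gamma$ outside a small set. Take $u=0$
and use that the ideal is proper and invariant under translations.

(3) Apply Lemma~\ref{lem:almost}(1) to the second components to get $h_1$. By
(2), $h=(f_0,h_1)$ is a morphism. It is componentwise bijective and maps $A$
onto $B$ in both components.

(4) The subobject $(\emptyset,\text{diagonal})$ of $X\times\Delta\Gamma$
corresponds to a morphism $X\to\mathcal P(\Delta\Gamma)$ whose second component
is the injection $\gamma\mapsto\{\gamma\}$. The first component is injective
too, because the structure map of $X$ is injective and $F$ preserves injections.
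\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\widehat\cE=\Gl(\mathrm{Hom}_\cE(1,-))$ be the Freyd cover of
$\cE$~\cite{LS86}, and let $\widehat X$ be the object with components
$(\emptyset,X)$. The first component of an object of $\widehat\cE$ is its set of
global elements. The endomorphisms and subobjects of $\widehat X$ are exactly
those of $X$, and $\widehat X$ is again a subobject of $\mathcal P(\bN)$.

Let $P$ be the object of tuples $(f,g,A,B)$ in which $f,g$ are injections of
$\widehat X$ and $(A,B)$ is invariant. Let $Q$ be the object of such tuples
together with a bijection $h$ satisfying $h(A)=B$. The Myhill property of
$\widehat X$ says that the projection $Q\to P$ is an epimorphism. Its component
in $\cE$ is one by Lemma~\ref{lem:X}(1), since $\widehat\cE\to\cE$ is logical.
It is onto on global elements by Lemma~\ref{lem:X}(3). So the Myhill property of
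$\widehat X$ is valid.

Suppose that its $\dneg$ strong Myhill property were valid as well. Apply it
with $f=g$ the monomorphism whose second component is the map $\varphi$ of
Lemma~\ref{lem:almost}(2). Epimorphisms of $\widehat\cE$ are onto on global
elements. So there is an automorphism $h$ of $\widehat X$ for which
$\forall x.\,\dneg(x\sim h(x))$ is valid. The logical functors
$\widehat\cE\to\cE\to\Set$ send $h$ to a bijective almost translation contained
in $\sim$, which is impossible.

Hence the sentence ``every subset of $\mathcal P(\bN)$ with the Myhill property
has the $\dneg$ strong Myhill property'' is not valid in $\widehat\cE$. Every
Grothendieck topos interprets intuitionistic Zermelo-Fraenkel set theory, in a
way that gives sentences of higher-order arithmetic their usual
meaning~\cite{Fou80}. So this sentence is not a theorem.
\end{proof}

\section{Conclusion}

Under countable choice, we now know the exact strength of all five properties
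for $\Ninfty$ and for the six other sets treated above. Without choice, two gaps
remain. The plain Myhill property of $\Ninfty$ is only shown to lie between
$\LLPO$ and $\WKL$, and the same goes for the four weaker properties of
$2\times\Ninfty$.

The proof of Proposition~\ref{prop:lower} locates the first gap. Preserving one
invariant pair yields a parity, and preserving a sequence of pairs at once
yields $\WKL$. We do not know whether a sequence of invariant pairs in $\Ninfty$
can be coded by a single one. By Theorem~\ref{thm:counter}, no argument valid
for all sets leads from the Myhill property to the strong one.

\end{document}
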